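# The critical order for the reality of zeros of the generalized Bernoulli polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all orders $a$ for which the generalized Bernoulli polynomial $B_n^{(a)}$ has only real zeros. For every $n\ge2$, these are $a=0$ and the points of a half-line $[a_n,\infty)$. The zeros are simple if $a>a_n$. The difference $n-a_n$ has a complete asymptotic expansion with leading term $\Lambda\log^2n$, where $\Lambda\in(0.303,0.379)$ is a constant of de Bruijn–Newman type attached to $1/\Gamma$. For the Bernoulli polynomials of the second kind, we also give one asymptotic formula that is uniform over all the zeros.

## 1. Introduction

The generalized Bernoulli polynomials of order $a\in\mathbb C$ are the monic polynomials $B_n^{(a)}$ given by

$$\sum_{n=0}^\infty B_n^{(a)}(x)\frac{t^n}{n!}=\Big(\frac{t}{e^t-1}\Big)^ae^{xt};\tag{1}$$

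see Nörlund [9]. The substitution $w=e^t-1$ in Cauchy's formula gives a second generating function,

$$\sum_{n=0}^\infty B_n^{(n+1-r)}(x+1)\frac{w^n}{n!}=\Big(\frac{w}{\log(1+w)}\Big)^r(1+w)^x.\tag{2}$$

Thus $a=1$ yields the classical Bernoulli polynomials, while $a=n$ yields, up to a shift, those of the second kind.

The zeros behave quite differently in these two cases. For large $n$, most zeros of $B_n^{(1)}$ are non-real [1, 5]. In contrast, Štampach [11] proved that the zeros of $B_n^{(n)}$ are real and simple. He described their asymptotic behavior separately near the edges and in the bulk, and recorded the problem of an approximation of $B_n^{(n)}$ that is uniform on $[0,n]$. Paris [10] then derived expansions of $B_n^{(n)}(nz)$ for fixed $z$. Recently, Dong and Zhao [4, Thm. 3.1] extended the reality and simplicity of the zeros to all real orders $a\ge n$. To our knowledge, this is the widest range obtained so far.

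Our main result gives the exact range, in every degree. There is a critical order $a_n$ such that $B_n^{(a)}$ has only real zeros if and only if $a=0$ or $a\ge a_n$ (Theorem 4). For $n\ge4$, the reality is lost through a collision of the two outermost zeros on each side. The proof rests on the spacing of the zeros of $B_n^{(a+1)}$ and on an inequality that fixes the direction of every collision.

Next, we locate the critical order. Near its extreme zeros, $B_n^{(n+1-\tau\log^2n)}$ is approximated by the solution at time $\tau$ of the heat equation with initial value $1/\Gamma$ (Theorem 7). If $\Lambda$ is the time after which this solution acquires non-real zeros, then

$$a_n=n-\Lambda\log^2n+O(\log n),\qquad \frac{3}{\pi^2}\le\Lambda\le\frac{6}{6+\pi^2},$$

and the expansion continues to all orders (Theorem 8). In terms of (2), the known range $r\le1$ is therefore replaced by the optimal one, $r\le(\Lambda+o(1))\log^2n$.

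Finally, we return to $a=n$ and obtain uniform asymptotic formulas for the polynomial and for all its zeros (Theorem 9). The paper closes with a remark and two open problems.

## 2. Zeros of the generalized Bernoulli polynomials

We begin with some classical consequences of (1):

$$\partial_xB_n^{(a)}=nB_{n-1}^{(a)},\qquad B_n^{(a)}(a-x)=(-1)^nB_n^{(a)}(x),\qquad B_n^{(a)}(x)=\int_x^{x+1}B_n^{(a+1)}(s)\,ds.\tag{3}$$

Applying $t\,\partial_t$ to (1) and using (3), one gets

$$\begin{aligned}aB_n^{(a+1)}(x+1)&=x\,\partial_xB_n^{(a)}(x)-(n-a)B_n^{(a)}(x),\\ aB_n^{(a+1)}(x)&=(x-a)\,\partial_xB_n^{(a)}(x)-(n-a)B_n^{(a)}(x).\end{aligned}\tag{4}$$

Put

$$\Phi(t):=\log\frac{\sinh(t/2)}{t/2}=\frac{t^2}{24}-\frac{t^4}{2880}+\cdots.$$

With $D$ denoting differentiation in the argument, (1) gives

$$\sum_{n=0}^\infty B_n^{(a)}\Big(\frac a2+y\Big)\frac{t^n}{n!}=e^{yt-a\Phi(t)},\qquad \partial_aB_n^{(a)}=-\Big(\frac D2+\Phi(D)\Big)B_n^{(a)}.\tag{5}$$

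The case $r=0$ of (2) reads $B_n^{(n+1)}(x)=\prod_{k=1}^n(x-k)$.

The only earlier result on the zeros that we use is [11, Thm. 1]: *for $1\le k\le n$, the polynomial $B_n^{(n)}$ has exactly one zero $x_k^{(n)}$ in $(k-1,k)$, and this zero is simple.* Zeros are always counted with multiplicity.

### 2.1. Spacing of zeros and multiple zeros

In this subsection, we assume that $n\ge2$, $0<a<n$, and that $P:=B_n^{(a)}$ has only real zeros $x_1\le\dots\le x_n$. We write

$$\mu:=n-a>0,\qquad Q:=B_n^{(a+1)},\qquad\tilde Q(x):=Q(x+1).$$

The number of zeros of $f$ in a set $I$ is $Z_f(I)$. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise. Counting zeros in windows of unit length, as we do below, is an idea familiar from delay equations [6].

**Lemma 1.** *The zeros $y_1\le\dots\le y_n$ of $Q$ are real, and $y_{j+2}-y_j\ge1$ for $1\le j\le n-2$.*

*Proof.* Let $G(x):=|x|^{-\mu}P(x)$ and $H(x):=|x-a|^{-\mu}P(x)$. By (4),

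$$G'(x)=a|x|^{-\mu}\frac{\tilde Q(x)}{x},\qquad H'(x)=a|x-a|^{-\mu}\frac{Q(x)}{x-a}.\tag{6}$$

Rolle's theorem gives $Z_{\tilde Q}(I)\ge Z_P(I)-1$ for every interval $I\not\ni0$, and $Z_Q(I)\ge Z_P(I)-1$ for every interval $I\not\ni a$. Moreover, (4) shows that $Z_{\tilde Q}(\{0\})\ge Z_P(\{0\})$ and $Z_Q(\{a\})\ge Z_P(\{a\})$. In particular, $Q$ has at least $n-2$ real zeros.

The function $e^{-(a+1)\Phi(is)}=\prod_{k\ge1}\big(1-s^2/(2\pi k)^2\big)^{-a-1}$ has positive Taylor coefficients of even order. Hence, by (5), $Q\big(\frac{a+1}2+iy\big)\ne0$ for real $y\ne0$. By the symmetry in (3), non-real zeros of $Q$ would therefore come in quadruples. So there are none.

Put

$$\lambda(t):=\frac{G'(t)}{G(t)}=\frac{P'(t)}{P(t)}-\frac\mu t,\qquad \eta(t):=\frac{H'(t)}{H(t)}=\frac{P'(t)}{P(t)}+\frac{\mu}{a-t}.$$

Let $t<a$ satisfy $tP(t)Q(t)\tilde Q(t)\neq0$, and let $j:=Z_P((-\infty,t))$. If $\eta(t)<0$ and $j\geq1$, then $|H|$ has a local maximum in $(x_j,t)$. This is a zero of $Q$ beyond those supplied by Rolle's theorem. The same applies to $G$ on the right of $t$ if $\lambda(t)>0$. When $t<0$, we split $(t,\infty)$ at the origin, at the cost of one zero. Thus

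$$Z_Q((-\infty,t))\ge j-[\eta(t)>0],\qquad Z_{\tilde Q}((t,\infty))\ge n-j-[\lambda(t)<0]-[t<0].$$

Consequently,

$$Z_Q((t,t+1))\le[t<0]+[\lambda(t)<0]+[\eta(t)>0].\tag{7}$$

For $t<0$, we have $\lambda(t)>\eta(t)$, so at most one of the last two terms is non-zero. Hence $Z_Q((t,t+1))\le2$ for all but finitely many $t<a$. By the symmetry of $Q$, the same holds for all but finitely many real $t$, which proves the claim. ∎

**Lemma 2.** *If $P$ has a multiple zero $\xi\le a/2$, then $\xi=x_1=x_2<x_3$ and $\xi<0$. In this case, $n\ge4$, $a<n-2$, and $\xi=y_1<y_2<y_3=\xi+1$.*

*Proof.* By (4) and (3),

$$Q(\xi)=Q(\xi+1)=0\quad\text{and}\quad\int_\xi^{\xi+1}Q(s)\,ds=0.$$

So $Q$ has a zero $\xi+g$ with $0<g<1$. By Lemma 1, these three zeros are simple, and $Q$ has no other zero in $[\xi,\xi+1]$. Now (4) shows that $\xi$ is exactly a double zero of $P$, and that $\xi\ne0$.

If $\xi>0$, take $t$ slightly larger than $\xi$. Then $Z_Q((t,t+1))=2$ and $\lambda(t)>0$, contrary to (7). Hence $\xi<0$. Since $a-\xi$ is another double zero, $n\ge4$.

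Next, we show that $P$ does not vanish on $[\xi-1,\xi)$. Let $c:=\xi+g-1$, and let $\sigma$ be the sign of $\tilde Q$ on $(c,\xi)$. The function $\tilde Q$ has mean zero on $[\xi-1,\xi]$ and changes sign only at $c$. Therefore $\sigma\int_x^\xi\tilde Q\ge0$ for $x\in[\xi-1,\xi)$. Since $|s|^{-\mu-1}$ increases on $(-\infty,0)$, formula (6) yields

$$\sigma G(x)=a\sigma\int_x^\xi|s|^{-\mu-1}\tilde Q(s)\,ds>a|c|^{-\mu-1}\sigma\int_x^\xi\tilde Q(s)\,ds\ge0.$$

Let $j:=Z_P((-\infty,\xi))$. Rolle's theorem gives $Z_{\tilde Q}([\xi,\infty))\ge n-j-2$. Adding the zeros $\xi$ and $\xi+g$, we get

$$Z_Q([\xi,\infty))\ge n-j.\tag{8}$$

Suppose that $j\ge1$, so that $x_j<\xi-1$. Then $Q$ has the following further zeros.

- There are at least $j-1$ in $(-\infty,x_j]$, by Rolle's theorem.
- There is one in $(x_j,x_j+1)$, because $Q$ has mean zero there by (3).
- There is one in $(x_j+1,\xi)$. Indeed, $G'$ changes sign an odd number of times in $(x_j,\xi)$, and exactly twice in $[\xi-1,\xi)$.

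Together with (8), this makes $n+1$ zeros, which is impossible. Hence $j=0$, and (8) gives $\xi=y_1$.

Finally, $\lambda(\xi-1)=0$, which means that $\mu=(1-\xi)\sum_i(1+x_i-\xi)^{-1}>2$. ∎

### 2.2. An inequality and the critical order

We have to decide whether a double zero splits along the real line as $a$ increases or as $a$ decreases. In view of (3) and (5), we introduce two linear functionals on real polynomials:

$$\mathcal Af:=\int_0^1f(v)\,dv,\qquad\mathcal Bf:=\Big(\frac D2+\Phi(D)\Big)p(0),\quad\text{where }\ p(v):=\int_v^{v+1}f(s)\,ds.$$

**Lemma 3.** *Let $d\ge1$, $g\in\mathbb R$, and $u_i\ge\nu_i:=1+\lfloor i/2\rfloor$ for $1\le i\le d$. If*

$$f(v)=v(v-g)(1-v)\prod_{i=1}^d(u_i-v)$$

*satisfies $\mathcal Af=0$, then $\mathcal Bf>0$.*

*Proof.* **Step 1: a formula of Abel–Plana type.** Let $f$ be any real polynomial with $f(0)=f(1)=\mathcal Af=0$. Then $S(v):=\int_0^vf$ vanishes to the second order at $0$ and at $1$. Put

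$$h(v):=\frac{S(v)}{v(v-1)},\qquad m(v):=\frac{S(v)}v.$$

We have $p(0)=p'(0)=0$ and

$$\frac{p(v)}v=h(v+1)+m(v+1)-m(v).$$

By the Leibniz rule, $\mathcal Bf$ is the value at $0$ of $\Phi'(D)$ applied to $p(v)/v$. We use the identities

$$(e^t-1)\Phi'(t)=\frac{e^t+1}2-\frac{e^t-1}t,\qquad\Phi'(t)=2\int_0^\infty\frac{\sin tu}{e^{2\pi u}-1}\,du,$$

the second of which is Legendre's formula. Since $m(0)=m(1)=0$ and $-\int_0^1m=\int_0^1f(v)\log v\,dv$, they give

$$\mathcal Bf=\int_0^1f(v)\log v\,dv+2\int_0^\infty\frac{\operatorname{Im}h(1+iu)}{e^{2\pi u}-1}\,du.\tag{9}$$

**Step 2: the extreme configurations.** For $k\ge0$, define

$$W_k(v):=v(1-v)\prod_{i=1}^k(\nu_i-v),\qquad A_k:=\mathcal AW_k>0,\qquad g_k:=\frac{\mathcal A(vW_k)}{A_k}\in(0,1),$$

and $f_k:=(v-g_k)W_k$. We claim that

$$\mathcal Bf_0=0\quad\text{and}\quad\mathcal Bf_k>0\ \text{ for }k\ge1.\tag{10}$$

For $k=0$, one finds $g_0=1/2$ and $p=-v^3$, so $\mathcal Bf_0=0$. For $k=1$, one finds $g_1=2/5$ and $p=v^4-\frac25v^3+\frac15v^2$, so $\mathcal Bf_1=1/120$.

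Let $k\ge2$. We divide $W_k$ and $f_k$ by $\prod_{i=2}^k\lfloor i/2\rfloor$, obtaining

$$W(v)=v(1-v)^2\prod_{i=2}^k\Big(1+\frac{1-v}{\lfloor i/2\rfloor}\Big),\qquad f=(v-g_k)W.$$

On $[0,1]$, we have $W\ge W_2=v(1-v)^2(2-v)$. The Cauchy–Schwarz inequality gives $(v-s)(\log v-\log s)\ge4(\sqrt v-\sqrt s)^2$. Hence

$$\begin{aligned}\int_0^1f(v)\log v\,dv&=\frac1{2\mathcal AW}\int_0^1\!\!\int_0^1W(v)W(s)(v-s)(\log v-\log s)\,dv\,ds\\&\ge4\min_{c\in\mathbb R}\int_0^1W(v)(\sqrt v-c)^2dv\ \ge\ 4\min_{c\in\mathbb R}\int_0^1W_2(v)(\sqrt v-c)^2dv.\end{aligned}$$

The integrals of $W_2$, $\sqrt v\,W_2$, and $vW_2$ over $[0,1]$ are $2/15$, $272/3465$, and $1/20$. So the last bound equals

$$4\Big(\frac1{20}-\frac{15}2\Big(\frac{272}{3465}\Big)^2\Big)>0.015.$$

On the other hand, every positive integer occurs at most twice among the numbers $\lfloor i/2\rfloor$. Euler's product for $\sinh$ therefore shows that, for $u>0$,

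$$|f(1+iu)|\le u^2(1+u^2)\frac{\sinh\pi u}{\pi u}.$$

The last two factors increase with $u$. Integrating along the vertical line from $S(1)=0$, we obtain

$$|h(1+iu)|\le\frac{u\sqrt{1+u^2}\,\sinh\pi u}{3\pi}.$$

By the Cauchy–Schwarz inequality, the modulus of the second term in (9) is at most

$$\frac1{3\pi}\int_0^\infty ue^{-\pi u}\sqrt{1+u^2}\,du\le\frac{\sqrt{\pi^2+6}}{3\pi^4}<0.014.$$

This proves (10).

**Step 3: the general case.** Put $\beta_k:=\mathcal BW_k/A_k$. From $W_{k+1}=(\nu_{k+1}-v)W_k$, we get

$$f_k=(\nu_{k+1}-g_k)W_k-W_{k+1},\qquad A_{k+1}=(\nu_{k+1}-g_k)A_k.$$

Thus $\mathcal Bf_k=A_{k+1}(\beta_k-\beta_{k+1})$, and $\beta_k$ is non-increasing by (10). The means $g_k$ also decrease, because $W_{k+1}/W_k$ is a decreasing function.

For $k<i$, we have $(u_i-v)W_k=(u_i-\nu_{k+1})W_k+W_{k+1}$ with $u_i\ge\nu_{k+1}$. By induction, the polynomial in the statement can be written as

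$$f=(v-g)\sum_{k=0}^d\alpha_kW_k,\qquad\alpha_k\ge0,\quad\alpha_d=1.$$

Consequently,

$$\mathcal Bf=\sum_{k=0}^d\alpha_k\mathcal Bf_k+\sum_{k=0}^d\alpha_kA_k(g_k-g)\beta_k.$$

The first sum is positive by (10). The condition $\mathcal Af=0$ says that $g$ is the average of the $g_k$ with weights $\alpha_kA_k$. The second sum is therefore non-negative by Chebyshev's sum inequality. ∎

We can now prove the main result.

**Theorem 4.** *For every $n\ge2$, there is $a_n\ge0$ such that, for $a\in\mathbb C$,*

$$B_n^{(a)}\text{ has only real zeros}\iff a\in\{0\}\cup[a_n,\infty).$$

*The zeros are simple if $a>a_n$. One has $a_2=a_3=0$ and $a_{n-1}<a_n<n-2$ for $n\ge4$. If $n\ge4$ and $a=a_n$, then the smallest and the largest zero are double and all the others are simple.*

*Proof.* By (5), the zeros satisfy $\sum_jx_j=na/2$ and $\sum_j(x_j-a/2)^2=n(n-1)a/12$. Their reality thus forces $a$ to be real and non-negative. Also, $B_n^{(0)}(x)=x^n$.

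Let $\mathcal R$ be the set of $a\in(0,n)$ for which $B_n^{(a)}$ has only real zeros. It is closed in $(0,n)$. It is non-empty, since the zeros of $B_n^{(n)}$ are real and simple. If $a\in\mathcal R$ and all zeros are simple, then $a$ is an interior point of $\mathcal R$.

Suppose that $a\in\mathcal R$ and that $P=B_n^{(a)}$ has a multiple zero. By Lemma 2 and symmetry, the multiple zeros are exactly the double zeros $\xi=x_1$ and $a-\xi$. In particular, $(-1)^nP''(\xi)>0$. By Lemmas 1 and 2, the polynomial $f(v):=(-1)^nQ(\xi+v)$ satisfies the assumptions of Lemma 3 with $d=n-3$, $g=y_2-\xi$, and $u_i=y_{i+3}-\xi$. Hence, by (3) and (5),

$$(-1)^n\,\partial_aB_n^{(a)}(x)\big|_{x=\xi}=-\mathcal Bf<0.$$

As $\delta\to0\pm$, it follows that

$$\frac{(-1)^n}{|\delta|}B_n^{(a+\delta)}\big(\xi+|\delta|^{1/2}s\big)\to\frac{(-1)^nP''(\xi)}2s^2\mp\mathcal Bf,$$

locally uniformly in $s\in\mathbb C$. So the double zero splits into two real zeros for small $\delta>0$, and into two non-real zeros for small $\delta<0$. By symmetry, the same happens at $a-\xi$.

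We have shown that every point of $\mathcal R$ has a right neighborhood in $\mathcal R$. Therefore $\mathcal R=[a_n,n)\cap(0,n)$, where $a_n:=\inf\mathcal R$. We have also shown that a multiple zero occurs for $a\in\mathcal R$ if and only if $a=a_n>0$. In that case, $a_n<n-2$ by Lemma 2.

Let $a\ge n$ and $N:=\lfloor a\rfloor+1$. Then $a_N<a<N$, so $B_N^{(a)}$ has real and simple zeros. By (3) and Rolle's theorem, so does $B_n^{(a)}$.

It remains to compare the numbers $a_n$. By (5), the polynomials $B_n^{(a)}(a/2+y)$ for $n=2,3,4$ are

$$y^2-\frac a{12},\qquad y^3-\frac a4y,\qquad y^4-\frac a2y^2+\frac{a(5a+2)}{240}.$$

Hence $a_2=a_3=0$ and $a_4=1/5$. If $a>0$ and $B_n^{(a)}$ has only real zeros, then these are at most double, so the zeros of $B_{n-1}^{(a)}$ are real and simple. By induction, $a_n>a_{n-1}>0$ for $n\ge5$. ∎

**Remark 5.** In the same way, one computes $a_5=3/5$. Lemma 2 also shows that, for $n\ge4$ and $a=a_n$, the extreme zeros lie outside $[0,a]$. For $a\ge n$, all zeros lie inside this interval [4].

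### 2.3. The asymptotic expansion of the critical order

Let $\gamma$ be the Hankel contour that runs from $-\infty$ to $-1$ below the cut $(-\infty,0]$, goes counterclockwise around the unit circle, and returns above the cut. Define

$$F_\tau(z):=\frac1{2\pi i}\int_\gamma\exp\Big(v-z\log v+\frac\tau2\log^2v\Big)dv.$$

This function is entire in $(z,\tau)$ and of order at most one in $z$. Hankel's formula, differentiation, and integration by parts give

$$F_0=\frac1\Gamma,\qquad\partial_\tau F_\tau=\frac12F_\tau'',\qquad F_\tau(z-1)=(z-1)F_\tau(z)+\tau F_\tau'(z).\tag{11}$$

In analogy with the constant that de Bruijn [2] and Newman [8] attached to Riemann's $\xi$-function, we put

$$\Lambda:=\inf\{\tau>0:\ F_\tau\text{ has a non-real zero}\}.$$

**Lemma 6.**

(i) *For every $M>0$, there is $K>0$ such that $F_\tau(z)>0$ for $z\ge K$ and $0\le\tau\le M$.*

(ii) *For every $\tau\ge0$, the function $F_\tau$ has a zero.*

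(iii) *If $\tau>0$ and $F_\tau$ has only real zeros $\zeta_1\ge\zeta_2\ge\cdots$, then*

$$\frac1\tau\ge\sum_j\frac1{(1+\zeta_1-\zeta_j)^2},$$

*with equality if $\zeta_1=\zeta_2$. In particular, $\Lambda\le1$.*

*Proof.* By Fubini's theorem,

$$F_\tau(z)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{e^{-s^2/2}}{\Gamma(z+\sqrt\tau s)}\,ds.$$

For $z\ge3$, the range $|s|\le M^{-1/2}$ contributes at least $c/\Gamma(z+1)$, with $c=c(M)>0$. The integrand can be negative only where $z+\sqrt\tau s<0$. There $s<-z/\sqrt M$, and the reflection formula gives $|1/\Gamma(z+\sqrt\tau s)|=O(e^{s^2/4})$. The negative part is thus $O(e^{-z^2/(4M)})$, which proves (i).

Without zeros, $F_\tau$ would have the form $Ce^{cz}$ with $C\neq0$. This contradicts the last equation in (11) and proves (ii).

For (iii), consider

$$\varphi(z):=\frac{z-1}\tau+\frac{F_\tau'(z)}{F_\tau(z)}=\frac{F_\tau(z-1)}{\tau F_\tau(z)}.$$

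It vanishes at $\zeta_1+1$ and is positive to the right of this point. Hence $\varphi'(\zeta_1+1)\ge0$, with equality if $\zeta_1=\zeta_2$. By Hadamard's factorization, $\varphi'(z)=1/\tau-\sum_j(z-\zeta_j)^{-2}$. ∎

For the rest of this subsection, let $L:=\log n$ and

$$E_n(z,\tau):=\frac{(-1)^n}{n!}\,n^xL^r\,B_n^{(n+1-r)}(x),\qquad\text{where }\ r=\tau L^2,\quad x=1-z-\tau L.$$

**Theorem 7.** *There are entire functions $\mathcal F_k(z,\tau)$, with $\mathcal F_0=F_\tau$ and $\mathcal F_1=-\frac\tau3F_\tau'''$, such that*

$$E_n(z,\tau)\sim\sum_{k=0}^\infty\frac{\mathcal F_k(z,\tau)}{L^k},\qquad n\to\infty,$$

*locally uniformly in $(z,\tau)\in\mathbb C\times[0,\infty)$.*

*Proof.* Write $a=n+1-r$, so that $a\ge n/2$ for large $n$. Apply Cauchy's formula to (2), substitute $1+w=v/n$, and deform the contour onto the cut. The integrand is $O(|v|^{\operatorname{Re}x-1-a})$ at infinity, so large circles do not contribute. We obtain

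$$E_n(z,\tau)=\frac1{2\pi i}\int_\gamma v^{-z}\Big(1-\frac vn\Big)^{-a}\,v^{-\tau L}\Big(1-\frac{\log v}L\Big)^{-\tau L^2}dv.$$

On the part of $\gamma$ with $|v|\ge L^3$, we have $|1-L^{-1}\log v|\ge\pi/L$. The product of the last two factors is therefore at most $\exp(O(L^2\log L))$ in modulus. Furthermore, for fixed $C$,

$$\int_{L^3}^\infty\rho^C\Big(1+\frac\rho n\Big)^{-n/2}d\rho\le\Big(1+\frac{L^3}n\Big)^{-n/4}\int_1^\infty\rho^C\Big(1+\frac\rho n\Big)^{-n/4}d\rho=O(e^{-L^3/5}).$$

So this part is smaller than any power of $1/L$.

On the rest of $\gamma$, we have $(1-v/n)^{-a}=e^v(1+O(L^6/n))$ and $\log v=O(\log L)$. The product of the last two factors equals

$$\exp\Big(\frac\tau2\log^2v\Big)\exp\Big(\tau\sum_{j\ge3}\frac{\log^jv}{jL^{j-2}}\Big).$$

We expand the second exponential in powers of $1/L$. The coefficients are polynomials in $\tau$ and $\log v$. The remainder after $J$ terms is $O\big((1+|\log v|)^{3J}L^{-J}\big)$. We integrate term by term and extend each integral to all of $\gamma$, with a negligible error. Since multiplication by $\log v$ corresponds to $-\partial_z$, the statement follows. ∎

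**Theorem 8.** *The function $F_\Lambda$ has only real zeros, its largest zero $\zeta_1$ is double, and*

$$0.303<\frac3{\pi^2}\le\Lambda\le\frac6{6+\pi^2}<0.379.$$

*As $n\to\infty$, there is a complete asymptotic expansion*

$$n-a_n\sim\sum_{k=0}^\infty\Lambda_k(\log n)^{2-k},\qquad\Lambda_0=\Lambda,\quad\Lambda_1=\frac{2\Lambda F_\Lambda'''(\zeta_1)}{3F_\Lambda''(\zeta_1)}.$$

*Proof.* Put $\tau_n:=(n+1-a_n)/L^2$. By Theorem 4, $E_n(\cdot,\tau)$ has only real zeros for $0\le\tau\le\tau_n$. Let $\tau_*\in[0,\infty]$ be a limit point of $(\tau_n)$. By Theorem 7 and the Hurwitz theorem, $F_\tau$ has only real zeros for $0\le\tau<\tau_*$. Thus $\tau_*\le\Lambda\le1$. In particular, $\tau_n\le2$ for large $n$.

Take $K$ from Lemma 6 with $M=2$. The largest zero of $E_n(\cdot,\tau)$ depends continuously on $\tau\in[0,\tau_n]$ and equals $0$ at $\tau=0$. For large $n$, it never equals $K$, by Theorem 7. Hence the largest zero $z_n$ of $E_n(\cdot,\tau_n)$ is less than $K$. It is a double zero by Theorem 4.

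Pass to a subsequence along which $\tau_n\to\tau_*$. By the Hurwitz theorem and Lemma 6(ii), $F_{\tau_*}$ has only real zeros $\zeta_1\ge\zeta_2\ge\cdots$, and $z_n\to\zeta_1=\zeta_2$. The functions $E_n(\cdot,\tau_n-L^{-2})$ correspond to the order $a_n+1$ and converge to the same limit. Lemma 1 therefore gives

$$\zeta_j-\zeta_{j+2}\ge1.\tag{12}$$

So $\zeta_1$ is exactly a double zero. Since $F_0$ has simple zeros, $\tau_*>0$. As in [3], the heat equation in (11) yields

$$\delta^{-1}F_{\tau_*+\delta}\big(\zeta_1+\sqrt\delta\,s\big)\to\tfrac12F_{\tau_*}''(\zeta_1)(s^2+1),\qquad\delta\to0+.$$

Hence $F_{\tau_*+\delta}$ has non-real zeros for small $\delta>0$, and $\Lambda\le\tau_*$. We conclude that $\tau_n\to\Lambda$ and $z_n\to\zeta_1$ along the whole sequence.

Next, we bound $\Lambda$. By Lemma 6(iii),

$$\frac1\Lambda=\sum_j\frac1{(1+\zeta_1-\zeta_j)^2}.$$

By (12), $1+\zeta_1-\zeta_j\ge\lceil j/2\rceil$, so $1/\Lambda\le\pi^2/3$.

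For the other bound, (11) shows that the critical points of $e^{(z-1)^2/(2\Lambda)}F_\Lambda(z)$ are exactly the points $\zeta_i+1$. Two of them lie at $\zeta_1+1$, and by Rolle's theorem at least $j-1$ lie in $[\zeta_j,\zeta_1]$. Inductively, there are infinitely many zeros and $\zeta_{j+1}+1\ge\zeta_j$. Thus $1+\zeta_1-\zeta_j\le j-1$ for $j\ge2$, and $1/\Lambda\ge1+\pi^2/6$.

Finally, fix $J\geq2$ and put $\mathcal T(z,\tau,\varepsilon):=\sum_{k<J}\mathcal F_k(z,\tau)\varepsilon^k$. By Theorem 7 and Cauchy's estimates, $\mathcal T$ and $\partial_z\mathcal T$ are $O(L^{-J})$ at $(z_n,\tau_n,1/L)$. The Jacobian of $(\mathcal T,\partial_z\mathcal T)$ with respect to $(z,\tau)$ at $(\zeta_1,\Lambda,0)$ is $-\frac12F_\Lambda''(\zeta_1)^2\ne0$. By the inverse function theorem, the system $\mathcal T=\partial_z\mathcal T=0$ has a local analytic solution $(z(\varepsilon),\tau(\varepsilon))$, and $\tau_n=\tau(1/L)+O(L^{-J})$. Differentiating $\mathcal T=0$ at $\varepsilon=0$ gives

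$$\tfrac12F_\Lambda''(\zeta_1)\,\tau'(0)=\tfrac\Lambda3F_\Lambda'''(\zeta_1).$$

Since $n-a_n=\tau_nL^2-1$ and $J$ is arbitrary, the expansion follows. ∎

### 2.4. Uniform asymptotics for the polynomials of the second kind

We now take $a=n$. By symmetry, it suffices to treat the left half of $[0,n]$. The starting point is the integral used in [11], which follows from (3) and the reflection formula:

$$B_n^{(n)}(x)=(-1)^n\int_x^{x+1}\frac{\sin\pi u}{\pi u}\,\Gamma(1+u)\Gamma(n+1-u)\,du.\tag{13}$$

Molnar [7] uses a related integral to study zeros with respect to the degree. Below, $\psi=\Gamma'/\Gamma$.

**Theorem 9.** *As $n\to\infty$, uniformly in $0\le x\le n/2$,*

$$\frac{(-1)^nB_n^{(n)}(x)}{\Gamma(1+x)\Gamma(n+1-x)}=\int_0^1\frac{\sin\pi(x+s)}{\pi(x+s)}e^{-Ts}ds+O\Big(\frac1{(1+x)^2(1+T)^3}\Big),$$

*where $T=\psi(n+1-x)-\psi(1+x)$. Moreover, uniformly in $1\le k\le(n+1)/2$,*

$$x_k^{(n)}=k-\frac1\pi\operatorname{arccot}\frac{T_k}\pi+O\Big(\frac{T_k}{k(1+T_k)^4}\Big),\qquad T_k:=\sum_{j=k}^{n-k}\frac1j.$$

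*Proof.* For $u\in[x,x+1]$, we have $\psi'(1+u)+\psi'(n+1-u)=O(1/(1+x))$. Thus, for $u=x+s$, the product of Gamma functions in (13) equals

$$\Gamma(1+x)\Gamma(n+1-x)\,e^{-Ts}\Big(1+O\Big(\frac{s^2}{1+x}\Big)\Big).$$

The remaining factor in (13) is $O(1/(1+x))$, and $\int_0^1s^2e^{-Ts}ds=O((1+T)^{-3})$. This proves the first formula.

For the zeros, let $k':=n+1-k$ and now write $T:=T_k=\psi(k')-\psi(k)$. If $T=0$, then $x_k^{(n)}=k-\frac12$ by symmetry, so assume $T>0$. Put $\theta_k:=\pi^{-1}\operatorname{arccot}(T/\pi)$. Then $\theta_k\le\min(1/2,1/T)$ and $\theta_k\asymp1/(1+T)$. Define $\rho$ by

$$\Gamma(k+s)\Gamma(k'-s)=\Gamma(k)\Gamma(k')\,e^{-Ts+\rho(s)}.$$

Then $\rho(0)=\rho'(0)=0$ and $\rho''(s)=\psi'(k+s)+\psi'(k'-s)=O(1/k)$ on $[-3/4,1]$.

Let $|\theta-\theta_k|\le\min(T,\theta_k/2)$. By (13), $B_n^{(n)}(k-\theta)$ is a non-zero multiple, independent of $\theta$, of

$$\int_{-\theta}^{1-\theta}\sin(\pi s)e^{-Ts+\rho(s)}ds=\frac{e^{T\theta}(1+e^{-T})}{\sqrt{T^2+\pi^2}}\sin\pi(\theta_k-\theta)+R,$$

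where

$$R:=\int_{-\theta}^{1-\theta}\sin(\pi s)e^{-Ts}\big(e^{\rho(s)}-1\big)ds.$$

If $T\ge1$, then $T\theta\le3/2$ and the integrand of $R$ is $O(|s|^3e^{-Ts}/k)$. So $R=O(k^{-1}T^{-4})$.

If $T<1$, then $k\asymp n$ and $k'-k\le nT$, whence $\rho(s)-\rho(-s)=O(T/k)$. The integrand of $R$ is then $O(1/k)$ and is odd up to $O(T/k)$. Since $\theta=\frac12+O(T)$, we get $R=O(T/k)$.

In both cases, $R=O\big(Tk^{-1}(1+T)^{-5}\big)$. For a large constant $C$, the polynomial therefore takes opposite signs at $\theta=\theta_k\pm CTk^{-1}(1+T)^{-4}$. These two values of $\theta$ are admissible for large $n$, because $k(1+T_k)^2\to\infty$ uniformly in $k$. The zero between them lies in $(k-1,k)$, so it is $x_k^{(n)}$. ∎

**Remark 10.** For fixed $k$, Theorem 9 recovers the three-term expansion

$$x_k^{(n)}=k-\frac1{\log n}-\frac{\psi(k)}{\log^2n}+O\Big(\frac1{\log^3n}\Big)$$

from [11]. For $k=n/2+O(1)$, its error is $O(n^{-2})$. For $k\sim\alpha n$, it gives an error $O(1/n)$ where [11] gives a limit. It also covers all the intermediate ranges of $k$. The first formula of the theorem answers the question on a uniform approximation raised at the end of [11].

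## 3. Final remarks and open problems

### 3.1. A remark on positivity

Conjecture 1 of [11] states that, for real $x$, the polynomial $y\mapsto|B_n^{(n)}(x+iy)|^2$ has non-negative coefficients. For a real polynomial, this property is equivalent to the reality of its zeros, an observation going back to Jensen. The direction needed here follows from the factorization $\prod_j\big((x-x_j)^2+y^2\big)$. The conjecture is thus a consequence of [11, Thm. 1]. By Theorem 4, its analogue for a real order $a$ holds exactly when $a=0$ or $a\ge a_n$.

### 3.2. Open problem: Orders below the critical one

Lemma 1 requires all zeros to be real, so our method does not count the real zeros for $0<a<a_n$. Is their number a non-decreasing function of $a>0$? The limiting zero distribution for $a/n\to\alpha\in(0,1)$, asked for in [11], is not determined here either.

### 3.3. Open problem: The constant $\Lambda$

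The proof of Theorem 8 characterizes $(\zeta_1,\Lambda)$ as a non-degenerate solution of $F_\tau(z)=F_\tau'(z)=0$. We do not know whether $\Lambda$ can be expressed through classical constants.
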